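\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Equations in Seifert 3-manifold groups: a short proof]{A short proof
of the Gray--Levine theorem \\ on equations in Seifert 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gray and Levine proved that a Seifert 3-manifold group whose base orbifold has
non-negative Euler characteristic either is virtually abelian or has a
Diophantine problem to which Hilbert's tenth problem over $\Z$ reduces. Their
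proof treats the possible presentations one at a time. We give a short
elementary proof in which one system of commutator equations serves for every
group, and no subgroup has to be shown to be equationally definable. The
classification in terms of Seifert invariants is then read off from an action
on the real line. It reduces to a single formula, which also corrects one of
the parameter values in the original statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The word, conjugacy and subgroup membership problems are all decidable in the
fundamental group of a compact $3$-manifold. In their survey of these results,
Aschenbrenner, Friedl and Wilton \cite[Questions 5.2 and 5.3]{AFW} asked
whether the same holds for the \emph{Diophantine problem}, which is the problem
of deciding whether a finite system of equations has a solution, and for the
first-order theory. Gray and Levine \cite{GL} answered both questions in the
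negative with the following theorem.

\begin{thmA}[Gray--Levine]
Let $G$ be the fundamental group of a compact Seifert fibered manifold whose
base orbifold is $B$.
\begin{enumerate}
\item Suppose that $\chi(B)\geq 0$.
\begin{enumerate}
\item If $G$ is not virtually abelian, then Hilbert's tenth problem over $\Z$
reduces to the Diophantine problem in $G$. Hence the Diophantine problem and
the first-order theory of $G$ are undecidable.
\item If $G$ is virtually abelian, then its first-order theory and its
Diophantine problem are decidable, with EDT0L solutions.
\end{enumerate}
\item If $\chi(B)<0$, then the Diophantine problem is decidable in some
subgroup of $G$ of index at most $2$.
\end{enumerate}
\end{thmA}

The full form of their result \cite[Theorem 4.2]{GL} also says which
alternative holds in terms of the Seifert invariants. The aim of this paper is
to give a simpler proof of this full form, which appears below as
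Theorem~\ref{thm:main}. Our list of parameters differs from theirs in two
entries, one of which is only a misprint; see Remark~\ref{rmk:corrections}.

Parts (1)(b) and (2) are quick consequences of theorems of Ershov
\cite{Ershov}, Ciobanu and Evetts \cite{CE}, and Liang \cite{Liang}, and we
deduce them as Gray and Levine do. The substance of the theorem is the case
$\chi(B)=0$. In \cite{GL} this takes a general criterion followed by eight
lemmas, one for each family of presentations. In each undecidable case they
find a normal form, compute a commutator, and determine two centralisers. We
replace all of this by two uniform arguments.

The first gives the reduction. If $\chi(B)=0$ and $G$ is not virtually abelian,
then $G$ has a finite index subgroup $N$ of Heisenberg type, in which
commutators multiply integers. The difficulty is that variables range over $G$
rather than $N$. We replace each variable $X$ by $X^n$, where $n$ is chosen so
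that all $n$th powers lie in $N$. The only cost is that a solution in $G$ may
now encode a point with coordinates in $\frac1n\Z$ rather than $\Z$. This is
repaired on the arithmetic side, since a rational number $z$ with
$z^n\in\frac1n\Z$ is an integer.

The second gives the classification. When $\chi(B)=0$, the group $G$ is
virtually abelian exactly when it acts isometrically on $\R$ with the fibre
acting as a unit translation. Whether there is such an action can be seen at
once from the defining relations.

We end the introduction by comparing these arguments with earlier work. The
use of commutators to recover multiplication goes back to Mal'cev
\cite{Malcev}, and its use for equations in nilpotent groups to Roman'kov
\cite{Romankov}. Duchin, Liang and Shapiro \cite{DLS} proved that the
Diophantine problem in the Heisenberg group is undecidable, and for $n=1$ our
system is essentially their encoding, which also underlies
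\cite[Proposition 3.1]{GL}. Garreta, Miasnikov and Ovchinnikov \cite{GMO}
interpret a ring of algebraic integers by equations in every finitely generated
virtually nilpotent group that is not virtually abelian. As noted in \cite{GL},
undecidability then follows from the solution of Hilbert's tenth problem for
such rings \cite{KP,ABHS}; compare \cite[Theorem 1]{CM}. It is also shown in
\cite{GMO} that one obtains $\Z$ itself from nilpotent groups whose commutator
subgroup has small rank, and this offers another route to part (1)(a). Both
routes first define a maximal nilpotent subgroup by equations and then use
rings of scalars of bilinear maps, and neither identifies the parameters. The
point of our reduction is that, once denominators are tolerated, nothing needs
to be defined by equations.

The classification of the virtually abelian cases is classical in geometric
form: the Euler number distinguishes Euclidean manifolds from Nil manifolds
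\cite[Theorem 5.3]{Scott}. We do not use that theorem. Our direct proof uses
the standard transfer construction \cite[Chapter III]{Brown}, which we write
out in full.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[x,y]=xyx^{-1}y^{-1}$, and $C_G(x)$ for the centraliser of $x$ in
$G$. Groups act on the left. Every isometry of $\R$ is a translation
$s\mapsto s+d$ or a reflection $s\mapsto -s+d$.

\subsection{Equations and first-order theory of groups}
Equations and first-order formulas over a finitely generated group may contain
constants from the group. Solvability of a finite system is expressed by a
first-order sentence, so a group with undecidable Diophantine problem has
undecidable first-order theory. A \emph{reduction} is an algorithm that turns
each instance of one problem into an instance of another with the same answer.
As in \cite{GL}, the phrase \emph{with EDT0L solutions} means that the solution
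sets are represented by EDT0L languages. We need this notion only to quote the
first of the following two results.

\begin{theorem}[Ershov \cite{Ershov}; Ciobanu--Evetts \cite{CE}]\label{thm:va}
The first-order theory of a finitely generated virtually abelian group, and
hence its Diophantine problem, is decidable with EDT0L solutions.
\end{theorem}

\begin{theorem}[Liang {\cite[Theorem 1.1]{Liang}}]\label{thm:liang}
The Diophantine problem is decidable in every finitely generated central
extension of a hyperbolic group.
\end{theorem}

\subsection{Hilbert's tenth problem}
By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a finite
system of polynomial equations has a solution in $\Z$. Here and below,
polynomials have integer coefficients. The next lemma adds one step to the
usual reduction to quadratic systems, in order to make bounded denominators
harmless.

\begin{lem}\label{lem:denominators}
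Fix $n\geq1$. From a finite system $\mathcal P$ of polynomial equations one can
compute a finite system $\mathcal P'$ of polynomial equations of degree at most
$2$ such that
\begin{enumerate}
\item if $\mathcal P$ has a solution in $\Z$, then so does $\mathcal P'$;
\item if $\mathcal P'$ has a solution in $\frac1n\Z$, then $\mathcal P$ has a
solution in $\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For each unknown $z$ of $\mathcal P$, add a new unknown $w$ and the equation
$w=z^n$. Then, while some monomial has degree greater than $2$, replace a
product $z'z''$ of two of its factors by a new unknown $u$ and add the equation
$u=z'z''$. Call the result $\mathcal P'$. Part (1) is clear.

A solution of $\mathcal P'$ in $\frac1n\Z$ restricts to a rational solution of
$\mathcal P$ in which every unknown $z$ satisfies $z^n\in\frac1n\Z$. If $d$ is
the denominator of $z$ in lowest terms, then $d^n$ divides $n$. Since $2^n>n$,
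we have $d=1$.
\end{proof}

\subsection{Seifert 3-manifold groups}
From now on $M$ is a compact connected Seifert fibered manifold in the sense of
\cite[Section 3]{Scott}, $B$ is its base orbifold, $G=\pi_1(M)$, and $h\in G$
is the class of a regular fibre. We use two standard facts.

\begin{theorem}[see {\cite[Section 2 and Lemma 3.2]{Scott}}]\label{thm:quotient}
The subgroup $\langle h\rangle$ is normal in $G$, and is infinite if $G$ is.
The quotient $G/\langle h\rangle$ is the orbifold fundamental group of $B$. It
is finite if $\chi(B)>0$, virtually $\Z$ or virtually $\Z^2$ if $\chi(B)=0$,
and non-elementary hyperbolic if $\chi(B)<0$.
\end{theorem}

Thus if $\chi(B)\leq0$ then $h$ has infinite order, and
$fhf^{-1}=h^{\epsilon(f)}$ defines a homomorphism
$\epsilon\colon G\to\{\pm1\}$. Its kernel $C_G(h)$ has index at most $2$.

\begin{theorem}[see {\cite[Chapter 5]{Orlik}}]\label{thm:pres}
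Suppose that $M$ is closed and that the singular points of $B$ are cone points,
of orders $\alpha_1,\dots,\alpha_r$. Let $g$ be the genus of $B$, and put
\[
\begin{array}{lll}
A=\{u_1,v_1,\dots,u_g,v_g\}, & W=[u_1,v_1]\cdots[u_g,v_g] &
   \text{if $B$ is orientable},\\[2pt]
A=\{v_1,\dots,v_g\}, & W=v_1^2\cdots v_g^2 & \text{otherwise}.
\end{array}
\]
Then $G$ has a presentation with generators $A\cup\{q_1,\dots,q_r,h\}$ and
relations
\begin{equation}\label{eq:pres}
aha^{-1}=h^{\epsilon(a)}\ \ (a\in A),\qquad [q_j,h]=1,\qquad
q_j^{\alpha_j}h^{\beta_j}=1,\qquad q_1\cdots q_rW=h^b,
\end{equation}
where $b$ and the $\beta_j$ are integers with $0<\beta_j<\alpha_j$. The signs
$\epsilon(a)$ are of one of six types.
\begin{itemize}
\item If $B$ is orientable, they are all $+1$ (type o1), or $g\geq1$ and they
are all $-1$ (type o2).
\item If $B$ is non-orientable, then $g\geq1$. The signs are all $+1$ (type
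n1), or all $-1$ (type n2), or both signs occur and $\epsilon(v_1)=+1$ (types
n3 and n4, with one and two positive signs respectively).
\end{itemize}
\end{theorem}

\begin{ntn}\label{ntn}
In this situation $(g;\alpha_1,\dots,\alpha_r)$ is the \emph{signature} of $M$,
and
\[
\chi(B)=2-|A|-\sum_{j=1}^r\Bigl(1-\frac1{\alpha_j}\Bigr).
\]
We put
\[
e=b+\sum_{j=1}^r\frac{\beta_j}{\alpha_j}.
\]
In types o1 and n2 this is, up to sign, the Euler number of the fibration.
\end{ntn}

\section{Seifert 3-manifold groups with zero orbifold Euler characteristic}
\label{sec:zero}

We first find the subgroup $N$, then give the reduction, and finally determine
the parameters for which the reduction applies.

\begin{lem}\label{lem:N}
Suppose that $\chi(B)=0$. There are $x,y\in C_G(h)$ and $c\in\Z$ such that
$N=\{x^iy^jh^k : i,j,k\in\Z\}$ is a finite index subgroup of $G$ and
\begin{equation}\label{eq:comm}
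[x^iy^jh^k,\;x^{i'}y^{j'}h^{k'}]=h^{c(ij'-ji')}
\end{equation}
for all integer exponents. Moreover, $G$ is virtually abelian if and only if
$c=0$.
\end{lem}

\begin{proof}
Take a finite index subgroup of $G/\langle h\rangle$ isomorphic to $\Z$ or
$\Z^2$, and let $N$ be the intersection of its preimage with $C_G(h)$. Then $N$
has finite index in $G$, and $N/\langle h\rangle$ is abelian and generated by
the images of two elements $x,y\in N$. Commutators in $N$ lie in the central
subgroup $\langle h\rangle$, so they are multiplicative in each argument.
Writing $[x,y]=h^c$ gives \eqref{eq:comm}.

If $c=0$ then $N$ is abelian. If $c\neq0$, then every finite index subgroup of
$G$ contains $x^k$ and $y^k$ for some $k\geq1$, and $[x^k,y^k]=h^{ck^2}\neq1$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $\chi(B)=0$ and $G$ is not virtually abelian, then Hilbert's tenth problem
over $\Z$ reduces to the Diophantine problem in $G$.
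\end{proposition}

\begin{proof}
Take $N$, $x$, $y$ and $c\neq0$ from Lemma~\ref{lem:N}. Let $n$ be the index of
the normal core of $N$, so that $f^n\in N$ for all $f\in G$. Given a system
$\mathcal P$, form the system $\mathcal P'$ of Lemma~\ref{lem:denominators},
and call its unknowns $z_1,\dots,z_m$. With the convention $z_0=1$, each
equation of $\mathcal P'$ can be written as
$\sum_{i,j=0}^m p_{ij}z_iz_j=0$ with $p_{ij}\in\Z$.

Let $\mathcal E$ be the system over $G$, in the variables $X_i,Y_i$
$(0\leq i\leq m)$, consisting of
\begin{equation}\label{eq:link}
X_0=x,\qquad [x,X_i^n]=1,\qquad [X_i^n,y]=[x,Y_i^n]\qquad(0\leq i\leq m)
\end{equation}
and, for each equation of $\mathcal P'$, the equation
\begin{equation}\label{eq:poly}
\prod_{i=0}^m\prod_{j=0}^m\,[X_i^n,Y_j^n]^{p_{ij}}=1.
\end{equation}
We show that $\mathcal P$ is solvable in $\Z$ if and only if $\mathcal E$ is
solvable in $G$.

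If $\mathcal P$ has an integer solution, then $\mathcal P'$ has an integer
solution $(z_i)$. Put $X_i=x^{z_i}$ and $Y_i=y^{z_i}$. By \eqref{eq:comm}, the
equations \eqref{eq:link} hold, and the left side of \eqref{eq:poly} is
$h^{cn^2\sum p_{ij}z_iz_j}=1$.

Conversely, take a solution of $\mathcal E$. The elements $X_i^n$ and $Y_i^n$
lie in $N$, so we may write them in the form used in \eqref{eq:comm}. Let $k_i$
be the exponent of $x$ in $X_i^n$, with $k_0=n$. Since $h^c$ has infinite
order, \eqref{eq:comm} and \eqref{eq:link} show that the exponent of $y$ is $0$
in $X_i^n$ and is $k_i$ in $Y_i^n$. Hence $[X_i^n,Y_j^n]=h^{ck_ik_j}$, and
\eqref{eq:poly} says that $\sum p_{ij}k_ik_j=0$. So $z_i=k_i/n$ is a solution
of $\mathcal P'$ in $\frac1n\Z$, and $\mathcal P$ has an integer solution by
Lemma~\ref{lem:denominators}.
\end{proof}

This is all that Theorem~A requires when $\chi(B)=0$. For the full form of the
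theorem we must also recognise the virtually abelian groups from their
presentations.

\begin{dfn}
A \emph{fibre action} of $G$ is an action by isometries on $\R$ in which $h$
acts as $s\mapsto s+1$.
\end{dfn}

\begin{lem}\label{lem:transfer}
Suppose that $\chi(B)=0$. Then $G$ is virtually abelian if and only if it has a
fibre action.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:N}. In a fibre action $x$ and $y$ commute with a
non-trivial translation, so they act as translations. Thus $h^c=[x,y]$ acts
trivially, and $c=0$.

Conversely, suppose that $c=0$. Then $N$ is a finitely generated abelian group
in which $h$ has infinite order, so there is a homomorphism
$\lambda\colon N\to\R$ with $\lambda(h)=1$. Let $T$ be a left transversal for
$N$ in $G$. For $f\in G$ and $t\in T$ write $ft=(f\cdot t)\,\nu(f,t)$, with
$f\cdot t\in T$ and $\nu(f,t)\in N$. This defines an action of $G$ on $T$, and
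\[
\nu(ff',t)=\nu(f,f'\cdot t)\,\nu(f',t),\qquad
\epsilon(f\cdot t)=\epsilon(f)\epsilon(t),
\]
the latter because $N\leq C_G(h)$. Define
\[
\tau(f)=\frac1{|T|}\sum_{t\in T}\epsilon(f\cdot t)\,\lambda(\nu(f,t)).
\]
Then
\begin{align*}
\tau(ff')
&=\frac1{|T|}\sum_{t\in T}\Bigl(\epsilon(f\cdot(f'\cdot t))\,
  \lambda(\nu(f,f'\cdot t))
  +\epsilon(f)\,\epsilon(f'\cdot t)\,\lambda(\nu(f',t))\Bigr)\\
&=\tau(f)+\epsilon(f)\tau(f'),
\end{align*}
so letting $f$ act as $s\mapsto\epsilon(f)s+\tau(f)$ defines an action of $G$
on $\R$. Finally, $ht=th^{\epsilon(t)}$, so every summand in $\tau(h)$ is
$\epsilon(t)^2=1$. Hence $\tau(h)=1$.
\end{proof}

The last lemma makes no assumption on $\chi(B)$.

\begin{lem}\label{lem:euler}
The group with presentation \eqref{eq:pres} has a fibre action if and only if
$e=0$ or the type is o2, n1, n3 or n4.
\end{lem}

\begin{proof}
Send $h$ to $s\mapsto s+1$, and consider what the relations require of
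isometries assigned to the other generators. The first relations say exactly
that $a\in A$ is a translation if $\epsilon(a)=1$ and a reflection if
$\epsilon(a)=-1$. The next two say exactly that $q_j$ is the translation by
$-\beta_j/\alpha_j$. The last then says that $W$ is the translation by $e$.

Sending each $a\in A$ to $s\mapsto\epsilon(a)s$ makes $W$ trivial, so there is
a fibre action whenever $e=0$. In types o1 and n2 the condition $e=0$ is also
necessary, because $W$ is a product of commutators of translations, or of
squares of reflections, and so is trivial.

In the other types we alter this assignment on one generator. In type o2, send
$u_1$ to $s\mapsto -s+e/2$; then $[u_1,v_1]=(u_1v_1)^2$ is the translation by
$e$. In types n1, n3 and n4, send $v_1$ to $s\mapsto s+e/2$; then $v_1^2$ is
the translation by $e$. In both cases the other factors of $W$ remain trivial.
\end{proof}

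\section{Negative characteristic and the main result}\label{sec:main}

In negative characteristic we use the same subgroup as
\cite[Proposition 4.1]{GL}, described here as a centraliser.

\begin{proposition}\label{prop:negative}
If $\chi(B)<0$, then $C_G(h)$ has decidable Diophantine problem.
\end{proposition}

\begin{proof}
The group $C_G(h)/\langle h\rangle$ has index at most $2$ in the hyperbolic
group $G/\langle h\rangle$, so it is hyperbolic. As $C_G(h)$ is finitely
generated and $h$ is central in it, Theorem~\ref{thm:liang} applies.
\end{proof}

We can now state and prove the full result, which contains Theorem~A.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected Seifert fibered manifold, let $B$ be its base
orbifold, and let $G=\pi_1(M)$. Assertions about types and signatures refer to
the manifolds of Theorem~\ref{thm:pres}.
\begin{enumerate}
\item If $\chi(B)<0$, then $C_G(h)$ has index at most $2$ in $G$ and has
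decidable Diophantine problem. It equals $G$ in types o1 and n1, and has index
$2$ in the other types.
\item If $\chi(B)=0$, then either $G$ is virtually abelian, or Hilbert's tenth
problem over $\Z$ reduces to the Diophantine problem in $G$. In the latter case
the Diophantine problem and the first-order theory of $G$ are undecidable. The
virtually abelian cases are given by the following table.
\[
\begin{array}{l|l|l}
\text{Type} & \text{Signature} & G\text{ is virtually abelian}\\ \hline
\text{o1} & (0;2,2,2,2) & \text{if and only if } b+2=0\\
\text{o1} & (0;3,3,3) & \text{if and only if } 3b+\beta_1+\beta_2+\beta_3=0\\
\text{o1} & (0;2,4,4) & \text{if and only if } 4b+2+\beta_2+\beta_3=0\\
\text{o1} & (0;2,3,6) & \text{if and only if } 6b+3+2\beta_2+\beta_3=0\\
\text{o1} & (1;) & \text{if and only if } b=0\\
\text{n2} & (1;2,2) & \text{if and only if } b+1=0\\
\text{n2} & (2;) & \text{if and only if } b=0\\
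\text{o2} & (1;) & \text{always}\\
\text{n1} & (1;2,2) & \text{always}\\
\text{n1, n3} & (2;) & \text{always}
\end{array}
\]
\item If $\chi(B)>0$, then $G$ is virtually abelian.
\end{enumerate}
Whenever $G$ is virtually abelian, its first-order theory and its Diophantine
problem are decidable, with EDT0L solutions.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:negative}, since
$C_G(h)=\ker\epsilon$ and $\epsilon$ is trivial precisely in types o1 and n1.

In part (2), the dichotomy is Proposition~\ref{prop:reduction}, and
undecidability follows from Matiyasevich's theorem. The first two columns of
the table list the solutions of $\chi(B)=0$ in Notation~\ref{ntn}. By
Lemmas~\ref{lem:transfer} and~\ref{lem:euler}, $G$ is virtually abelian if and
only if $e=0$ or the type is neither o1 nor n2. The conditions in the first
seven rows are the equation $e=0$ with denominators cleared, using that
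$\beta_j=1$ when $\alpha_j=2$.

Part (3) holds because $\langle h\rangle$ then has finite index, by
Theorem~\ref{thm:quotient}. The last assertion is Theorem~\ref{thm:va}.
\end{proof}

\begin{rmk}\label{rmk:corrections}
The table agrees with \cite[Theorem 4.2]{GL} except in two rows. For
$(0;2,3,6)$ the constant $3$ is printed twice there, while the condition in
\cite[Lemma 3.8]{GL} is the same as ours. For $(0;2,2,2,2)$ the condition given
there is $b=-1$, and it should be $b=-2$. The proof of \cite[Lemma 3.5]{GL}
eliminates $q_4$ by substituting $q_1q_2q_3h^{-b}$, which equals $q_4^{-1}$.
This leads to $(q_1q_2q_3)^2=h^{2b-1}$, whereas in fact
$(q_1q_2q_3)^2=h^{2b}q_4^{-2}=h^{2b+1}$. With this change their calculation
also gives $b=-2$. Theorem~A is not affected.
\end{rmk}

\begin{rmk}
Gray and Levine conjecture that $G$ itself has decidable Diophantine problem
whenever $\chi(B)<0$. For the presentations \eqref{eq:pres},
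Lemma~\ref{lem:euler} reduces this to type n2 with $e\neq0$. Indeed, type o1 is
covered by Theorem~\ref{thm:main}, and in all the remaining cases there is a
fibre action. The finitely generated group $C_G(h)$ then acts by translations,
so it has a homomorphism to $\Z$ that does not kill $h$. If $K$ is the kernel,
then $K\times\langle h\rangle$ has finite index in $G$, and $K$ is hyperbolic
because it embeds with finite index in $G/\langle h\rangle$. This recovers the
familiar virtual product structure of these groups. Ciobanu, Holt and Rees
\cite[Theorem 3.1]{CHR} proved that the Diophantine problem is decidable in
every group that is virtually a direct product of finitely many hyperbolic
groups, so it is decidable in $G$. We do not settle the case of type n2 with
$e\neq0$.
\end{rmk}

\end{document}
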